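\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\length}{length}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
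\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Nef cones of symmetric products of curves below the gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a very general complex curve of genus $g$. The nef cone of the symmetric product $C_d$ is classical when $d$ is at least the gonality of $C$, and Pacienza found it for $d=g/2$. We compute it for even $g$ and all $d>g/2+1-\sqrt{g/32}$. Below the gonality, the missing boundary ray is spanned by $\theta-(g+2-2d)x$. In odd genus we determine the slope of the boundary to within $1$, which is enough to decide which tautological bundles have nef determinant. The proof combines Bridgeland stability on K3 surfaces with a degeneration to a cuspidal rational curve.
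\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The symmetric product $C_d$ of a smooth projective curve $C$ parameterizes effective divisors of degree $d$, and its positive cones reflect the special linear series on $C$. Suppose $C$ is very general of genus $g\geq 2$ and $d\geq 2$. Then $N^1(C_d)$ is spanned by the class $x$ of the locus of divisors containing a fixed point and the pullback $\theta$ of the theta divisor. One edge of $\Nef(C_d)$ is spanned by $dgx-\theta$, which is orthogonal to the small diagonal \cite[Lemma 2.2]{Pac}. Computing the nef cone therefore means computing the \emph{nef slope}
\[
\tau_d(C)=\max\{\tau : \theta-\tau x \text{ is nef}\}.
\]

If $d\geq\gon(C)=\lfloor (g+3)/2\rfloor$, then the Abel--Jacobi map contracts a curve and $\tau_d(C)=0$. For smaller $d$ the Abel--Jacobi map is finite, and finding $\tau_d(C)$ is a long-standing problem; see \cite[\S1.5.B]{Laz04} and \cite[\S1.1]{BKLV}. To our knowledge, the only exact value known in the range $3\leq d<\gon(C)$ is Pacienza's $\tau_{g/2}(C)=2$ for even $g$ \cite{Pac}. There $d$ is one less than the gonality.

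In this paper we allow the difference between $d$ and the gonality to be arbitrarily large, up to a constant multiple of $\sqrt g$.

\begin{theorem}\label{thm:main}
Let $C$ be a very general curve of genus $g$, and put $t=g+2-2d$. Suppose that
\begin{equation}\label{eq:range}\tag{$\ast$}
t\geq 3\qquad\text{and}\qquad g>8t^2.
\end{equation}
Then $\theta-tx$ is nef on $C_d$.
\begin{enumerate}
\item If $g$ is even, then $\Nef(C_d)$ is spanned by $dgx-\theta$ and $\theta-tx$. The second class is orthogonal to the curve of divisors contained in members of a $g^1_{g/2+1}$.
\item If $g$ is odd, then $t\leq\tau_d(C)\leq \frac{g}{g+1}(t+1)$.
\end{enumerate}
\end{theorem}

For example, $\tau_{g/2-1}(C)=4$ for all even $g\geq130$. The classical case and Pacienza's theorem cover the even values $t\leq 2$, so we obtain a single formula.

\begin{corollary}\label{cor:even}
If $C$ is very general of even genus $g\geq 4$ and $d>g/2+1-\sqrt{g/32}$, then
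\[
\tau_d(C)=\max\{0,\,g+2-2d\}.
\]
\end{corollary}

We do not obtain the exact slope in odd genus. For determinants of tautological bundles, however, the answer is complete and does not depend on the parity. Write $L^{[d]}$ for the bundle on $C_d$ whose fiber at $D$ is $H^0(L|_D)$.

\begin{corollary}\label{cor:taut}
Under the hypotheses of Theorem \ref{thm:main}, a line bundle $L$ on $C$ has $\det L^{[d]}$ nef if and only if $\deg L\geq 3d-3$.
\end{corollary}

The proof has two steps. In the first, $C$ lies on a K3 surface $S$, so that $C_d\subset S^{[d]}$. We extend $\theta-tx$ to a class on $S^{[d]}$ that comes from a Bridgeland stability condition. Some ideal sheaves are unstable for this condition, so the Positivity Lemma of Bayer and Macr\`i does not give nefness directly. It does show that a negative curve consists of ideal sheaves destabilized by rank two sheaves. Applying it again to the family of destabilizing sheaves, and to the residual subschemes, gives the following result.

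\begin{theorem}\label{thm:introK3}
Let $C$ be a smooth curve of genus $g$ that generates the Picard group of a K3 surface, and assume \eqref{eq:range}. If $\Gamma\subset C_d$ is an irreducible curve with $(\theta-tx)\cdot\Gamma<0$, then every divisor in $\Gamma$ is contained in a member of a pencil of degree $g+1-d$.
\end{theorem}

In the second step we specialize $C$ to a rational curve with $g$ cusps. Theorem \ref{thm:introK3} prevents too many points of a divisor from coming together in the limit. On the cuspidal curve, $\theta$ is bounded below by the degrees of the values of a logarithmic derivative at the cusps. An elementary count of poles then shows that no negative curve exists.

Most previous work on the nef slope concerns $d=2$. Kouvidakis \cite{Kou} proved that $\tau_2(C)=g-\sqrt g$ when $g$ is a perfect square, and Ciliberto and Kouvidakis \cite{CK} deduced the same formula for $g\geq10$ from Nagata's conjecture, a proof of which has recently appeared \cite{OAI}. See also \cite{Ross}, \cite{Bas} and \cite{FM}, and see \cite{Mus} for the effective cone. The use of K3 sections in the study of general curves goes back to Lazarsfeld \cite{Laz86}, and also underlies \cite{Pac}. The Positivity Lemma is from \cite{BM}. We use it in the explicit form given in \cite{BHL}, where the nef class on a Hilbert scheme is expressed through the center of a wall. Our analysis of destabilizing objects is in the style of Arcara and Bertram's treatment of Reider's theorem \cite{AB11}. Counting ramification on cuspidal rational curves is a technique of Eisenbud and Harris \cite{EH}.

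\section{Preliminaries}\label{sec-prelim}

We work over $\C$. The letter $B$ always denotes a smooth connected projective curve. On a product $X\times B$ we write $p$ and $\pi$ for the projections to $X$ and $B$, and we omit $p^*$ when twisting by a line bundle on $X$.

\subsection{Divisors and curves on $C_d$}
Let $C$ be smooth of genus $g$. The class $x$ is ample. If $\delta$ is half the class of the locus of nonreduced divisors, then
\begin{equation}\label{eq:classes}
\delta=(g+d-1)x-\theta,\qquad c_1(L^{[d]})=(\deg L)\,x-\delta
\end{equation}
by \cite[Ch.~VIII]{ACGH}. For $t=g+2-2d$ we thus have
\begin{equation}\label{eq:three}
\theta-tx=3(d-1)x-\delta.
\end{equation}

The divisors contained in members of a pencil of degree $n>d$ form a curve $\Gamma_d\subset C_d$. Its class is given in \cite[Lemma VIII.3.2]{ACGH}, and one finds
\[
x\cdot\Gamma_d=\binom{n-1}{d-1},\qquad \theta\cdot\Gamma_d=g\binom{n-2}{d-1}.
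\]
Hence a curve with such a pencil satisfies
\begin{equation}\label{eq:upper}
\tau_d(C)\leq g\,\frac{n-d}{n-1}.
\end{equation}

\subsection{Families of subschemes}\label{ssec-families}
A \emph{family of length $k$ subschemes} of a projective scheme $X$ is a subscheme $\cZ\subset X\times B$ that is finite and flat of degree $k$ over $B$. Put $\delta(\cZ)=-\deg\pi_*\OO_\cZ$. For a line bundle $L$ on $X$, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\deg\pi_*(\OO_\cZ\otimes L)=L\cdot p_*[\cZ]-\delta(\cZ).
\end{equation}
When $X=C$ is an integral curve of arithmetic genus $g$ and $k=d$, define $x(\cZ)$ and $\theta(\cZ)$ by
\[
p_*[\cZ]=x(\cZ)[C],\qquad \theta(\cZ)=(g+d-1)x(\cZ)-\delta(\cZ).
\]
If $C$ is smooth, these numbers are the degrees of $\delta$, $x$ and $\theta$ on $B$. A finite base change of $B$ multiplies all of them by its degree, so we may make such base changes freely.

\begin{definition}\label{def:Sigma}
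Let $C$ be an integral Gorenstein curve of arithmetic genus $g$. We let $\Sigma(C)\subset\Hilb^d(C)$ be the set of $Z$ contained in some subscheme $Y\subset C$ of length $g+1-d$ such that $H^0(\omega_C)\to H^0(\omega_C|_Y)$ is not surjective.
\end{definition}

Allowing $Y$ to have smaller length gives the same set, since we can add points to $Y$. For smooth $C$, the condition says that $Y$ moves in a pencil. In a flat projective family of such curves, the union of the sets $\Sigma(C)$ is closed in the relative Hilbert scheme: it is the image of a degeneracy locus in the nested Hilbert scheme.

\subsection{Stability conditions on K3 surfaces}
Let $S$ be a K3 surface with $\Pic S=\Z H$, where $H$ is ample and $H^2=2g-2$. The slope of a sheaf of rank $r$ with $c_1=cH$ is $c/r$, and is $+\infty$ if $r=0$. For $\beta\in\Q$, let $\cT_\beta$ be the category of sheaves whose nonzero quotients all have slope $>\beta$, and $\cF_\beta$ the category of sheaves whose nonzero subsheaves all have slope $\leq\beta$. The tilt $\cA_\beta=\langle\cF_\beta[1],\cT_\beta\rangle$ is a Noetherian abelian category \cite[\S6]{MS}.

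Write $\ch^\beta=e^{-\beta H}\ch$. For $\alpha>0$ the slope function
\[
\nu_{\beta,\alpha}=\frac{\ch_2^\beta-\frac12\alpha^2H^2\ch_0}{H\cdot\ch_1^\beta}
\]
defines a stability condition $\sigma_{\beta,\alpha}$ on $\cA_\beta$ \cite{Bri}, \cite{AB13}. The denominator is nonnegative on $\cA_\beta$, and the numerator is positive on nonzero objects for which the denominator vanishes. An object $E\in\cA_\beta$ with $H\cdot\ch_1^\beta(E)>0$ is therefore semistable exactly when every subobject $F$ satisfies
\begin{equation}\label{eq:ss}
\ch_2^\beta(F)-\tfrac12\alpha^2H^2\ch_0(F)\leq\nu_{\beta,\alpha}(E)\,H\cdot\ch_1^\beta(F).
\end{equation}
This inequality is automatic if $H\cdot\ch_1^\beta(F)=H\cdot\ch_1^\beta(E)$.

For $E$ of rank $r$ with $c_1(E)=cH$ and $c-r\beta>0$, we set
\begin{equation}\label{eq:kappa}
\kappa_{\beta,\alpha}(E):=-\bigl(\beta+\nu_{\beta,\alpha}(E)\bigr)H^2=\frac{r(\beta^2+\alpha^2)(g-1)-\ch_2(E)}{c-r\beta}.
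\end{equation}
The number $-\kappa_{\beta,\alpha}(E)/H^2$ is the center of the numerical wall for $E$ through $(\beta,\alpha)$. Note that $\kappa$ decreases as $\nu$ increases.

\subsection{The Positivity Lemma}
Let $\cE$ be a coherent sheaf on $S\times B$, flat over $B$, whose fibers $E_b$ are nonzero and torsion-free. There are unique rational numbers $\lambda$, $h(\cE)$ and $\delta(\cE)$ such that
\[
\ch(Rp_*\cE)=\lambda\ch(E_b)+\bigl(0,\,-h(\cE)H,\,\delta(\cE)\bigr).
\]
Twisting $\cE$ by a line bundle on $B$ changes only $\lambda$.

For a family $\cZ$ of length $k$ subschemes of $S$, define $h(\cZ)\geq0$ by $p_*[\cZ]=h(\cZ)H$. Then $\ch(Rp_*\OO_\cZ)=(0,h(\cZ)H,k\chi(\OO_B)-\delta(\cZ))$, and so
\begin{equation}\label{eq:ideal}
\ch(Rp_*I_\cZ)=\chi(\OO_B)(1,0,-k)+\bigl(0,-h(\cZ)H,\delta(\cZ)\bigr).
\end{equation}
Thus $h(I_\cZ)=h(\cZ)$ and $\delta(I_\cZ)=\delta(\cZ)$.

The next statement is the Positivity Lemma \cite[Lemma 3.3]{BM}, with the divisor class written as in \cite[\S3]{BHL}. We need it when only one fiber is known to be semistable, so we include a proof. The argument is that of \cite{AP} and \cite{BM}; compare also \cite{Liu}.

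\begin{lemma}\label{lem:positivity}
Suppose that all fibers of $\cE$ lie in $\cT_\beta$ and that some fiber $E=E_{b_0}$ is $\sigma_{\beta,\alpha}$-semistable. Then
\[
\delta(\cE)\leq\kappa_{\beta,\alpha}(E)\,h(\cE).
\]
\end{lemma}

\begin{proof}
Choose $j$ so that $N=\OO_B(jb_0)$ has a section $s_1$ independent of the canonical section $s_0$. Put $\Phi_n=Rp_*(\cE\otimes\pi^*N^n)$, and let $\cH^i$ denote cohomology with respect to $\cA_\beta$. The cohomology sheaves of $\Phi_n$ lie in degrees $0$ and $1$, so $\cH^i(\Phi_n)=0$ unless $0\leq i\leq 2$.

For any nonzero $s\in H^0(N)$, the cone of $s\colon\Phi_n\to\Phi_{n+1}$ is an iterated extension of fibers of $\cE$, and hence lies in $\cA_\beta$. So for $i\geq1$ the map $s\colon\cH^i(\Phi_n)\to\cH^i(\Phi_{n+1})$ is surjective. As $\cA_\beta$ is Noetherian, $s_0$ induces an isomorphism for $n\gg0$. The endomorphism $s_0^{-1}s_1-c$ of $\cH^i(\Phi_n)$ is then surjective for every $c\in\C$. The endomorphism algebra is finite-dimensional, so some product of these surjections is zero, and $\cH^i(\Phi_n)=0$. Therefore $\Phi_n\in\cA_\beta$ for $n\gg0$.

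The sheaf $\cE$ is torsion-free, so $p_*(\cE\otimes\pi^*N^{n_0})=0$ for $n_0\ll0$. Then $\Phi_{n_0}$ is a sheaf placed in degree $1$, and $\cH^0(\Phi_{n_0})=0$. The cone $G$ of $s_0^{n-n_0}\colon\Phi_{n_0}\to\Phi_n$ is an iterated extension of copies of $E$. It is semistable with the same slope as $E$, and $\Phi_n\to G$ is injective in $\cA_\beta$.

It follows that $\Phi_n$ satisfies \eqref{eq:ss}. This inequality is linear in $\ch(F)$ and is an equality for $\ch(E)$, so it holds for the class $(0,-h(\cE)H,\delta(\cE))$. That is,
\[
\delta(\cE)+\beta H^2h(\cE)\leq-\nu_{\beta,\alpha}(E)H^2h(\cE).\qedhere
\]
\end{proof}

Semistability is automatic when $H\cdot\ch_1^\beta$ is as small as possible. This observation is standard; see for instance \cite{AB13} and \cite[\S4]{BHL}.

\begin{corollary}\label{cor:minimal}
Suppose that every fiber of $\cE$ is slope stable, with Chern character $(r,cH,\ch_2)$. If $u,v$ are positive integers with $vc+ur=1$, then
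\[
\delta(\cE)\leq\Bigl(\frac{ru^2}{v}(g-1)-v\ch_2\Bigr)h(\cE).
\]
\end{corollary}

\begin{proof}
Take $\beta=-u/v$. Every fiber $E$ lies in $\cT_\beta$, and $H\cdot\ch_1^\beta(E)=H^2/v$ is the least positive value of $H\cdot\ch_1^\beta$. A subobject violating \eqref{eq:ss} would be a nonzero sheaf in $\cT_\beta$ with $H\cdot\ch_1^\beta=0$. Such a sheaf is zero-dimensional and has no nonzero map to $E$. So $E$ is $\sigma_{\beta,\alpha}$-semistable for all $\alpha$. Apply Lemma \ref{lem:positivity} and let $\alpha\to0$ in \eqref{eq:kappa}.
\end{proof}

\begin{corollary}\label{cor:small}
Put $a=\sqrt{2g-2}$. Every family $\cW$ of length $k$ subschemes of $S$ satisfies
\[
\delta(\cW)\leq k(a+1)h(\cW).
\]
\end{corollary}

\begin{proof}
If $k\leq1$, then $\delta(\cW)=0$. If $k\geq2$, apply Corollary \ref{cor:minimal} to $I_\cW$ with $u=1$ and $v=\lceil a/2\rceil$. The coefficient of $h(\cW)$ is
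\[
\frac{g-1}{v}+kv\leq a+k\Bigl(\frac a2+1\Bigr)\leq k(a+1).\qedhere
\]
\end{proof}

\section{Negative curves and pencils}\label{sec-K3}

In this section we prove Theorem \ref{thm:introK3}. Let $(S,H)$ be as above, let $C\in|H|$ be smooth, and assume \eqref{eq:range}. We will use the following consequences of \eqref{eq:range}:
\begin{equation}\label{eq:numerics}
20d\geq9g+36,\qquad g\geq9t+1,\qquad g-1-d\geq ta.
\end{equation}
The first is equivalent to $g\geq10t+16$, so the first two follow from $g>24t$. For the third, $g-1-d=(g+t-4)/2\geq(g-1)/2$, and $(g-1)/2\geq ta$ is equivalent to $g-1\geq8t^2$.

Fix a family $\cZ\subset C\times B$ of length $d$ subschemes with
\begin{equation}\label{eq:negative}
\theta(\cZ)<t\,x(\cZ).
\end{equation}
We must show that its fibers $Z_b$ lie in $\Sigma(C)$. Viewed as a family on $S$, it has $h(\cZ)=x(\cZ)$. By \eqref{eq:three} it satisfies $\delta(\cZ)>3(d-1)h(\cZ)$.

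\subsection{The destabilizing sheaves}
Call a finite subscheme $Y\subset S$ \emph{special} if $H^1(I_Y(H))\neq0$, that is, if $H^0(\OO_S(H))\to H^0(\OO_Y(H))$ is not surjective.

\begin{proposition}\label{prop:destab}
Each $Z_b$ is contained in a special subscheme of $S$ of length at most $g+1-d$.
\end{proposition}

\begin{proof}
Take $\beta=-2/3$, and define $\alpha>0$ by $(\beta^2+\alpha^2)(g-1)=d-2$. This is possible because $d-2>\frac49(g-1)$ by \eqref{eq:numerics}. Write $Z=Z_b$. Then $\kappa_{\beta,\alpha}(I_Z)=3(d-1)$, so $I_Z$ is not $\sigma_{\beta,\alpha}$-semistable by Lemma \ref{lem:positivity}.

Let $F\to I_Z$ be a subobject violating \eqref{eq:ss}. The long exact cohomology sequence shows that $F$ is a sheaf in $\cT_\beta$ and that the kernel of the sheaf map $F\to I_Z$ lies in $\cF_\beta$. In particular $F$ is torsion-free. Let $r$ be its rank and $c_1(F)=cH$.

The integer $3c+2r$ is a positive multiple of $H\cdot\ch_1^\beta(F)$. It is positive, and it is smaller than the corresponding integer $2$ for $I_Z$. Hence $3c+2r=1$, and $r\equiv2\pmod3$. Moreover $F$ is slope stable. Otherwise a saturated destabilizing subsheaf and its quotient would both have slope $>-2/3$, and each would contribute at least $1$ to $3c+2r$.

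The inequality $\kappa_{\beta,\alpha}(F)<3(d-1)$ now reads
\begin{equation}\label{eq:destab}
\ch_2(F)>(r-1)(d-2)-1.
\end{equation}
If $r\geq5$, then the Bogomolov inequality and \eqref{eq:numerics} give
\begin{align*}
\ch_2(F)&\leq\frac{(2r-1)^2}{9r}(g-1)\leq\frac9{20}(r-1)(g-1)\\
&\leq(r-1)\Bigl(d-\frac94\Bigr)\leq(r-1)(d-2)-1.
\end{align*}
This contradicts \eqref{eq:destab}, so $r=2$ and $c=-1$.

The image of $F\to I_Z$ has slope $>-2/3$, so it is the ideal sheaf of a finite scheme $Y\supset Z$. We obtain an exact sequence
\[
0\to I_P(-H)\to F\to I_Y\to0
\]
with $P$ finite. Since $\ch_2(F)=g-1-\length P-\length Y$, inequality \eqref{eq:destab} gives $\length Y\leq g+1-d$.

Push out along $I_P(-H)\to\OO_S(-H)$. The resulting extension of $I_Y$ by $\OO_S(-H)$ is torsion-free and contains $F$ with finite colength. It is therefore slope stable and does not split. Thus $H^1(I_Y(H))^\vee=\Ext^1(I_Y,\OO_S(-H))\neq0$.
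\end{proof}

The scheme $Y$ need not lie on $C$ a priori. To show that it can be taken to do so, we let it vary with $b$.

\subsection{A minimal family}
For each $n$, the points $b$ such that $Z_b$ lies in a special subscheme of length $n$ form a closed subset of $B$. Let $n$ be the least integer for which this subset is all of $B$, and put $e=n-d$. By Proposition \ref{prop:destab},
\begin{equation}\label{eq:e}
0\leq e\leq t-1,\qquad 2n\leq g+t.
\end{equation}
After a finite base change there is a family $\cY\supset\cZ$ of special subschemes of length $n$. Put
\[
\cQ=I_\cZ/I_\cY\subset\OO_\cY,\qquad w=h(\cY)-h(\cZ)\geq0.
\]
The sheaf $\cQ$ is flat over $B$ with fibers of length $e$, and $p_*[\cQ]=wH$.

The sheaf $R^1\pi_*I_\cY(H)$ is the cokernel of $H^0(\OO_S(H))\otimes\OO_B\to\pi_*\OO_\cY(H)$, and it has positive rank. Choose a line bundle quotient $M$ of it. Write $\deg M=-2m$ with $m\in\frac12\Z$, and let
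\[
\varphi\colon\pi_*\OO_\cY(H)\to M
\]
be the induced surjection.

\begin{lemma}\label{lem:pairing}
Let $\cR\subset\cQ(H)$ be a subsheaf whose general fiber has length $k$, and let $\cW\subset S\times B$ be defined by the annihilator of $\cR$. Then $\cW$ is a family of length $k$ subschemes, $h(\cW)\leq w$, and
\[
\deg\pi_*\cR\leq\delta(\cW)-2km.
\]
\end{lemma}

\begin{proof}
First, $\varphi$ is nonzero on $\pi_*\cR'$ for every nonzero subsheaf $\cR'\subset\cQ(H)$. Otherwise $\varphi$ would factor through $\pi_*\OO_{\cY'}(H)$, where $\cZ\subset\cY'\subset\cY$ is the subscheme with ideal $\cR'(-H)\subset\OO_\cY$. The general fiber of $\cY'$ would then be special of length less than $n$, contrary to the choice of $n$.

The sheaf $\OO_\cW$ acts faithfully on $\cR$, so it has no $\OO_B$-torsion and is flat over $B$. Consider the pairing
\[
\pi_*\OO_\cW\times\pi_*\cR\to M,\qquad(f,\rho)\mapsto\varphi(f\rho).
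\]
It is perfect at the generic point of $B$. Indeed, a nonzero element $f$ or $\rho$ in the kernel would yield a nonzero subsheaf, generically equal to $f\cR$ or $\OO_\cW\,\rho$, on which $\varphi$ vanishes.

So over the generic point of $B$, the module $\cR$ is isomorphic to the linear dual of $\OO_\cW$. The two sheaves therefore have the same fundamental cycle, which gives the first two claims. For the last, take degrees in the injection $\pi_*\cR\to(\pi_*\OO_\cW)^\vee\otimes M$ of bundles of rank $k$.
\end{proof}

Relative Serre duality identifies $\Hom(R^1\pi_*I_\cY(H),M)$ with $\Ext^1(I_\cY,\OO_S(-H)\boxtimes M)$, compatibly with base change. Thus $\varphi$ defines an extension
\[
0\to\OO_S(-H)\boxtimes M\to\cF\to I_\cY\to0
\]
that is nonsplit on every fiber. The sheaf $\cF$ is flat over $B$, and its fibers are torsion-free with Chern character $(2,-H,g-1-n)$.

From now on write $x$, $\theta$ and $\delta$ for the invariants of $\cZ$, and set
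\[
y=x+w-m.
\]

\begin{lemma}\label{lem:rankTwo}
We have $\delta(\cY)\leq(g-1+n)(x+w)-(t+e)y$.
\end{lemma}

\begin{proof}
Every fiber $F_b$ is slope stable. Indeed, a rank one subsheaf of nonnegative slope would map isomorphically onto some $I_{Y'}\subset I_{Y_b}$ with $Y'$ finite, so the extension would split over $I_{Y'}$. But the pullback map on extension classes is injective, being dual to the surjection $H^1(I_{Y'}(H))\to H^1(I_{Y_b}(H))$.

By \eqref{eq:ideal},
\begin{align*}
\ch(Rp_*\cF)&=\chi(\OO_B)\ch(F_b)-2m(1,-H,g-1)+\bigl(0,-(x+w)H,\delta(\cY)\bigr)\\
&=(\chi(\OO_B)-m)\ch(F_b)+\bigl(0,\,-yH,\,\delta(\cY)-m(g-1+n)\bigr).
\end{align*}
Apply Corollary \ref{cor:minimal} with $(u,v)=(1,1)$ and with $(u,v)=(2,3)$. We get
\begin{equation}\label{eq:twoKappa}
\delta(\cY)-m(g-1+n)\leq\kappa y
\end{equation}
for $\kappa=g-1+n$ and for $\kappa=3n-\frac13(g-1)$, and hence for every $\kappa$ in between. By \eqref{eq:e} and \eqref{eq:numerics},
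\[
0\leq t+e\leq2t-1\leq\frac{g-4}3-t\leq\frac43(g-1)-2n.
\]
So we may take $\kappa=g-1+n-(t+e)$ in \eqref{eq:twoKappa}. Since $m+y=x+w$, this proves the lemma.
\end{proof}

\subsection{The family lies on the curve}

\begin{proof}[Proof of Theorem \ref{thm:introK3}]
By \eqref{eq:RR} we have $\deg\pi_*\cQ(H)=\delta-\delta(\cY)+(2g-2)w$. Lemma \ref{lem:pairing} for $\cR=\cQ(H)$ and Corollary \ref{cor:small} therefore give
\[
\delta-\delta(\cY)+(2g-2)w\leq e(a+1)w-2em.
\]
Add this to the inequality of Lemma \ref{lem:rankTwo}, and substitute $m=x+w-y$ and $n=d+e$. Since $\theta=(g+d-1)x-\delta$, the result is
\begin{equation}\label{eq:first}
\theta\geq ex+(t-e)y+(g-1-d-ea)w.
\end{equation}

Suppose that $\cY\not\subset C\times B$. The equation of $C$ then restricts to a nonzero section of $\OO_\cY(H)$. This section lies in $\cQ(H)$, because $\cZ\subset C\times B$. Let $\cR$ be the subsheaf it generates. In the notation of Lemma \ref{lem:pairing}, we have $\cR\cong\OO_\cW$ and $k\geq1$, so $-\delta(\cW)\leq\delta(\cW)-2km$. By Corollary \ref{cor:small},
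\[
km\leq\delta(\cW)\leq k(a+1)w.
\]
Thus $x-y=m-w\leq aw$. As $t-e>0$ and $w\geq0$, inequalities \eqref{eq:first} and \eqref{eq:numerics} yield
\[
\theta-tx\geq(t-e)(y-x)+(g-1-d-ea)w\geq(g-1-d-ta)w\geq0.
\]
This contradicts \eqref{eq:negative}.

Hence each $Y_b$ lies on $C$. The restriction $H^0(\OO_S(H))\to H^0(\omega_C)$ is surjective and $Y_b$ is special, so $H^0(\omega_C)\to H^0(\omega_C|_{Y_b})$ is not surjective. Since $n\leq g+1-d$, we conclude that $Z_b\in\Sigma(C)$.
\end{proof}

\section{Cuspidal rational curves}\label{sec-cusps}

Let $C_0$ be an integral curve with normalization $\eta\colon\PP^1\to C_0$, whose singularities are $g$ ordinary cusps. Let $z_1,\dots,z_g\in\PP^1$ be the points over the cusps. Their positions are arbitrary. The goal of this section is the following result.

\begin{theorem}\label{thm:cusps}
Suppose that $t=g+2-2d\geq2$ and $g\geq3t^2$. If $\cZ\subset C_0\times B$ is a family of length $d$ subschemes whose fibers lie in $\Sigma(C_0)$, then $\theta(\cZ)\geq t\,x(\cZ)$.
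\end{theorem}

\subsection{Notation}
Let $K=\C(B)$, and let $e_i$ be the length of the generic fiber of $\cZ$ at the $i$th cusp. After a finite base change, the rest of the generic fiber is a divisor $\sum_{j=1}^\ell k_jw_j$, where the $w_j\in\PP^1(K)$ are distinct from each other and from the $z_i$. Choose an affine coordinate $z$ in which none of these points is $\infty$. Then each $w_j$ is a rational function on $B$, and we let $x_j\geq0$ be its degree. Put
\[
x_0=\sum_jx_j,\qquad J=\sum_j(k_j-1),\qquad U=\{i:e_i=0\},\qquad s=g-|U|.
\]
Then
\begin{equation}\label{eq:ell}
x(\cZ)=\sum_jk_jx_j,\qquad\ell\leq d-s-J.
\end{equation}

We need one local fact. Let $O$ be the local ring of a cusp, over $\C$ or over $K$. Let $\widetilde O$ be its normalization and $\zeta$ a uniformizer of $\widetilde O$. The ring $O$ consists of the elements of $\widetilde O$ with no linear term, and its conductor is $\zeta^2\widetilde O$.

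\begin{lemma}\label{lem:cuspIdeal}
If $I\subset O$ is an ideal of colength $e$, then $\zeta^{e+2}\widetilde O\subset I\subset\zeta^e\widetilde O$, and both inclusions have colength one.
\end{lemma}

\begin{proof}
Let $v$ be the least order of an element of $I$. Then $\zeta^{v+2}\widetilde O\subset I\subset\zeta^v\widetilde O$. If $I$ has no element of order $v+1$, then counting orders gives $e=v$. Otherwise $I=\zeta^v\widetilde O$ and $e=v-1$. The statement holds in both cases.
\end{proof}

\subsection{Bounding the multiplicities}
The hypothesis on $\Sigma(C_0)$ is used only in the next lemma, which is a ramification count as in \cite{EH}.

\begin{lemma}\label{lem:J}
We have $J\leq t-2$.
\end{lemma}

\begin{proof}
For general $b$, the scheme $Z_b$ has multiplicities $k_1,\dots,k_\ell$ at $\ell$ distinct smooth points of $C_0$. Choose $Y\supset Z_b$ of length $n=g+1-d$ as in Definition \ref{def:Sigma}. Then $h^1(I_Y\otimes\omega_{C_0})\geq2$. By Serre duality there is a nonconstant rational function $\psi$ with $\psi I_Y\subset\OO_{C_0}$.

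Let $D$ be the divisor of degree $n$ on $\PP^1$ whose multiplicity at a point is the length of $Y$ at its image. We claim that $\psi\in H^0(\OO_{\PP^1}(D))$. This is clear away from the cusps. At a cusp where $Y$ has length $e$, Lemma \ref{lem:cuspIdeal} shows that the $\widetilde O$-module $\psi\zeta^{e+2}\widetilde O$ lies in $O$. It then lies in the conductor, so $\psi$ has a pole of order at most $e$.

The pencil $\langle1,\psi\rangle\subset H^0(\OO_{\PP^1}(D))$ has total ramification weight $2n-2$. Its weight is at least $k-1$ at a point of multiplicity $k$ in $D$. Its weight is also positive at every $z_i$. To see this, let $e$ be the length of $Y$ at the cusp; the case $e\geq2$ has just been covered. If $e=0$, then $\psi\in O$, so $\psi-\psi(z_i)$ vanishes to order at least two. If $e=1$, then $I_Y=\zeta^2\widetilde O$ locally, so $\psi$ is regular at $z_i$ and $z_i$ is a base point. Therefore $g+J\leq2n-2=g+t-2$.
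\end{proof}

\subsection{Logarithmic derivatives}
For $i\in U$, consider the rational function on $B$ given by
\[
\phi_i=\sum_{j=1}^\ell\frac{k_j}{z_i-w_j}.
\]

\begin{proposition}\label{prop:theta}
We have $\theta(\cZ)\geq\sum_{i\in U}\deg\phi_i$.
\end{proposition}

\begin{proof}
Let $\cD\subset\PP^1\times B$ be the closure of the divisor $\sum k_jw_j+\sum e_iz_i$ on $\PP^1_K$. Then $\OO(\cD)=\OO_{\PP^1}(d)\boxtimes N$ with $\deg N=x(\cZ)$. On $C_0\times B$ define
\[
\cJ^+=\eta_*\OO(-\cD),\qquad\cJ^-=\eta_*\OO\Bigl(-\cD-2\sum_i\{z_i\}\times B\Bigr).
\]
The sheaf $\cJ^-$ lies in the conductor, and hence in $\OO_{C_0\times B}$. By Lemma \ref{lem:cuspIdeal}, the maps $\cJ^-\to\OO_\cZ$ and $I_\cZ\to\eta_*\OO_\cD$ vanish over the generic point of $B$. Their targets are flat over $B$, so they vanish identically. Thus $\cJ^-\subset I_\cZ\subset\cJ^+$.

The quotient $\cJ^+/\cJ^-$ is supported over the cusps, and its part at the $i$th cusp pushes forward to $N^{-1}\oplus N^{-1}$ on $B$. By Lemma \ref{lem:cuspIdeal}, the corresponding part of $I_\cZ/\cJ^-$ is a rank one subsheaf $\cL_i\subset N^{-1}\oplus N^{-1}$.

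Let $\Lambda$ be a line bundle of degree $g+d-1$ on $C_0$. By \eqref{eq:RR}, the complex $R\pi_*(I_\cZ\otimes\Lambda)$ has degree $-\theta(\cZ)$. On the other hand,
\[
R\pi_*(\cJ^-\otimes\Lambda)=H^1(\OO_{\PP^1}(-g-1))\otimes N^{-1}[-1]
\]
has degree $g\deg N$. Therefore
\[
\theta(\cZ)=-\sum_{i=1}^g\deg(\cL_i\otimes N).
\]
The inclusion $\cL_i\otimes N\subset\OO_B\oplus\OO_B$ defines a map $B\to\PP^1$. The number $-\deg(\cL_i\otimes N)$ is at least the degree of this map, and in particular is nonnegative.

It remains to identify this map for $i\in U$. Let $f\in K[z]$ be the monic equation of $\cD$. Up to a common scalar in $K$, the splitting above is given by the basis $f$, $(z-z_i)f$. The generic fiber of $\cL_i$ consists of the combinations with no linear term at $z_i$, so it is spanned by
\[
f-\frac{f'(z_i)}{f(z_i)}(z-z_i)f.
\]
Since $f'(z_i)/f(z_i)$ differs from $\phi_i$ by a complex constant, the map has degree $\deg\phi_i$.
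\end{proof}

A pole of one summand of $\phi_i$ can be cancelled only where two of the $w_j$ meet. This leads to two lower bounds.

\begin{lemma}\label{lem:poles}
We have $\theta(\cZ)\geq(t+2J)x_0$, and $\theta(\cZ)+x_0\geq\frac g2x_j$ for $1\leq j\leq\ell$.
\end{lemma}

\begin{proof}
Fix $i\in U$ and $b\in B$. Let $P$ be the order of the pole of $\phi_i$ at $b$, or $0$ if there is none, and put
\[
a_j=\max\{0,\ord_b(w_j-z_i)\},\qquad a_{jj'}=\min\{a_j,a_{j'}\}.
\]
If the largest $a_j$ is attained only once, then $P$ is at least this maximum. It follows that
\begin{equation}\label{eq:local}
\sum_ja_j\leq P+2\sum_{j<j'}a_{jj'},\qquad a_j\leq P+\sum_{j'\neq j}a_{jj'}.
\end{equation}
For the first inequality, order the indices so that $a_1\geq a_2\geq\cdots$. Then $a_j=a_{1j}$ for $j\geq2$, and $a_1$ is bounded by $P$ or by $a_{12}$. For the second, either $a_j=a_{jj'}$ for some $j'\neq j$, or $a_j$ is the unique maximum.

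Now sum over all $i\in U$ and $b\in B$. The sum of the numbers $a_j$ is $(g-s)x_j$. The sum of the numbers $P$ is at most $\theta(\cZ)$, by Proposition \ref{prop:theta}. For fixed $b$ and $j\neq j'$, the number $a_{jj'}$ is nonzero for at most one $i$, and in that case it is at most $\ord_b(w_j-w_{j'})$. So the sum of the numbers $a_{jj'}$ is at most $\deg(w_j-w_{j'})\leq x_j+x_{j'}$. Thus \eqref{eq:local} gives
\[
(g-s-2\ell+2)x_0\leq\theta(\cZ),\qquad(g-s-\ell+2)x_j\leq\theta(\cZ)+x_0.
\]
By \eqref{eq:ell}, the first coefficient is at least $t+2J$, and the second is at least $g-d+2\geq g/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusps}]
Write $\theta=\theta(\cZ)$, which is nonnegative by Proposition \ref{prop:theta}. Lemma \ref{lem:poles} gives
\begin{align*}
x(\cZ)&=x_0+\sum_j(k_j-1)x_j\leq x_0+\frac{2J}g(\theta+x_0)\\
&\leq\frac{\theta}{t+2J}\Bigl(1+\frac{2J(t+2J+1)}g\Bigr).
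\end{align*}
By Lemma \ref{lem:J} we have $t(t+2J+1)\leq t(3t-3)\leq g$. The last factor is therefore at most $1+2J/t$, and $x(\cZ)\leq\theta/t$.
\end{proof}

\section{The nef cone}\label{sec-nef}

To combine Theorems \ref{thm:introK3} and \ref{thm:cusps}, we need a family of curves whose generic member lies on a K3 surface and whose special member is cuspidal.

\subsection{Choosing a degeneration}
The construction starts from the reducible curves on elliptic K3 surfaces used in \cite{BL}.

\begin{lemma}\label{lem:degeneration}
Let $g\geq3$. There is a flat projective family of curves $\cC\to\Delta$ over a smooth connected pointed curve $(\Delta,0)$ with the following properties.
\begin{enumerate}
\item The fiber $C_0$ is a rational curve with $g$ ordinary cusps and no other singularities. The other fibers are smooth.
\item The geometric generic fiber lies on a K3 surface and generates its Picard group.
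\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_0$ be an elliptic K3 surface whose Picard group is generated by a section $R$ and a fiber $E$. The class $H_0=R+gE$ is primitive and ample, with $H_0^2=2g-2$. For distinct smooth fibers $E_1,\dots,E_g$, the curve
\[
C_0'=R+E_1+\dots+E_g\in|H_0|
\]
is a stable curve with $g$ elliptic tails.

The pair $(S_0,H_0)$ belongs to an irreducible algebraic family of polarized K3 surfaces whose very general member has Picard group generated by the polarization \cite[Ch.~5--6]{Huy}. Ample line bundles on K3 surfaces have no higher cohomology, so the linear systems form a projective bundle over the base of this family. In this bundle, choose an irreducible curve through $(S_0,C_0')$ and through a pair $(S_1,C_1)$ with $C_1$ smooth and $\Pic S_1=\Z[C_1]$. Let $\Delta$ be its normalization, with $0$ a point over $(S_0,C_0')$. The Picard group of the geometric generic surface specializes injectively to $\Pic S_1$, which proves (2).

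Shrink $\Delta$ so that the fibers away from $0$ are smooth. By \cite[Theorem 1.1]{HH}, there is a morphism from the stack of stable curves of genus $g$ to the stack of pseudostable curves that replaces each elliptic tail by a cusp and leaves smooth curves unchanged. Applying it to our family gives $\cC\to\Delta$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cC\to\Delta$ be as in Lemma \ref{lem:degeneration}, with geometric generic fiber $C$. The algebraic closure of $\C(\Delta)$ is isomorphic to $\C$ as a field, so Theorem \ref{thm:introK3} applies to $C$.

On the relative Hilbert scheme $\Hilb^d(\cC/\Delta)$, which is projective over $\Delta$, define $\Q$-Cartier classes by
\[
\delta=-c_1(\OO_\cC^{[d]}),\qquad x=\frac{c_1(\omega_{\cC/\Delta}^{[d]})+\delta}{2g-2},\qquad\xi=3(d-1)x-\delta.
\]
By \eqref{eq:RR}, the degree of $\xi$ on a family $\cZ$ of subschemes of any fiber of $\cC$ is $\theta(\cZ)-t\,x(\cZ)$.

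Suppose that $\Gamma\subset C_d$ is an irreducible curve with $\xi\cdot\Gamma<0$. By Theorem \ref{thm:introK3} it lies in $\Sigma(C)$. After a finite base change of $\Delta$, it is defined over $\C(\Delta)$, and its closure in $\Hilb^d(\cC/\Delta)$ is flat over $\Delta$. The fiber of this closure over $0$ has negative degree with respect to $\xi$. It lies in $\Sigma(C_0)$, since the union of the sets $\Sigma$ is closed. Some one-dimensional component of this fiber has negative degree, and its normalization carries a family of subschemes contradicting Theorem \ref{thm:cusps}.

Hence $3(d-1)x-\delta=\theta-tx$ is nef on $C_d$. Regarding $C$ as a complex curve, we have found one smooth curve of genus $g$ for which this class is nef. In a projective family over an irreducible base, a class that is nef on one fiber is nef on a very general fiber \cite[Proposition 1.4.14]{Laz04}. So $\tau_d(C)\geq t$ for very general $C$.

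Every curve of genus $g$ has a pencil of degree $n=\lfloor(g+3)/2\rfloor$. The right side of \eqref{eq:upper} for this $n$ equals $t$ if $g$ is even, and equals $\frac g{g+1}(t+1)$ if $g$ is odd. This proves (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:even} and \ref{cor:taut}]
In Corollary \ref{cor:even}, the integer $t$ is even and $t<\sqrt{g/8}$. If $t\leq0$, then $d\geq\gon(C)$. The case $t=2$ is \cite[Theorem 1.1]{Pac}, and the case $t\geq4$ is Theorem \ref{thm:main}.

For Corollary \ref{cor:taut}, formula \eqref{eq:classes} gives
\[
c_1(L^{[d]})=\theta-(t+3d-3-\deg L)x.
\]
The result follows because $x$ is ample and $t\leq\tau_d(C)<t+1$.
\end{proof}

\begin{remark}
Some lower bound on $d$ is necessary. The number $(\theta-\tau x)^d$ is $d!$ times the value at $\tau$ of the Laguerre polynomial $L_d^{(g-d)}$, so $\tau_d(C)$ is at most the smallest zero of this polynomial. If $g\to\infty$ and $d/g\to\gamma\in(0,1/2)$, the known distribution of the zeros \cite{DS} gives $\limsup\tau_d(C)/g\leq(1-\sqrt\gamma)^2$. For $\gamma<4/9$ this is less than $1-2\gamma$, and so $\theta-tx$ is not nef for large $g$. We do not know whether it is nef when $4/9<\gamma<1/2$. Both Section \ref{sec-K3} and Section \ref{sec-cusps} require $t=O(\sqrt g)$.
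\end{remark}

\end{document}
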